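\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\e=\varepsilon
\let\f=\frac
\let\om=\omega
\let\na=\nabla
\let\pa=\partial
\let\va=\varphi
\let\wt=\widetilde
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of stability for Boussinesq]{A short proof of the stability of the Couette flow for the two-dimensional Boussinesq system in a finite channel}
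\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi, Zhai and Zhao proved that the Couette flow with constant temperature in a channel with non-slip walls is stable under perturbations of size $\min\{\nu,\mu\}^{1/2}$ in the velocity and $\min\{\nu,\mu\}^{11/12}$ in the temperature. Their argument rests on the resolvent and space-time estimates of Chen, Li, Wei and Zhang. We give a short proof which includes the linear theory. One flux identity in frequency space yields enhanced dissipation, inviscid damping and a bound for the slip velocity. The boundary layer is then controlled by the time regularity of the slip velocity and by an inequality for the Airy function, which we also prove.
\end{abstract}
\maketitle

\section{Introduction}

The Navier-Stokes Boussinesq system with viscosity $\nu>0$ and thermal diffusivity $\mu>0$ in the channel $\Omega=\T\times(-1,1)$ reads
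\begin{equation}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v-\nu\Delta v+\na P=-\rho e_2,\qquad \na\cdot v=0,\\
&\pa_t\rho+v\cdot\na\rho-\mu\Delta\rho=0,\\
&v|_{y=\pm1}=(\pm1,0),\qquad \rho|_{y=\pm1}=1.
\end{aligned}\right.
\end{equation}
Here $v$, $P$ and $\rho$ are the velocity, the pressure and the temperature, and $e_2=(0,1)$. The Couette flow $v=(y,0)$, $\rho=1$, $P=-y$ is a steady solution. Its perturbation $u=v-(y,0)$, $\theta=\rho-1$ obeys
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\pa_tu+y\pa_xu+(u^2,0)+u\cdot\na u-\nu\Delta u+\na p=-\theta e_2,\qquad\na\cdot u=0,\\
&\pa_t\theta+y\pa_x\theta+u\cdot\na\theta-\mu\Delta\theta=0,\\
&(u,\theta)|_{y=\pm1}=0,\qquad (u,\theta)|_{t=0}=(u_{in},\theta_{in}),
\end{aligned}\right.
\end{equation}
where $u_{in}$ is divergence free and vanishes on the walls. The equation for the vorticity $\om=\pa_yu^1-\pa_xu^2$ is
\begin{equation}\label{eq:vort}
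\pa_t\om+y\pa_x\om-\nu\Delta\om=\pa_x\theta-\na\cdot(u\om).
\end{equation}
It comes without a boundary condition, and the walls generate a boundary layer.

We begin with the earlier work. The spectral stability of the Couette flow was studied by Wasow \cite{Wasow} and proved for all Reynolds numbers by Romanov \cite{Rom}. For the Navier-Stokes equations in $\Omega$, Chen, Li, Wei and Zhang \cite{CLWZ} proved stability under perturbations of size $\nu^{1/2}$ by means of resolvent estimates. See \cite{BH} for another study of the linear boundary layer, and \cite{LSZ} for monotone shear flows. The Boussinesq system was treated on $\T\times\R$ by Deng, Wu and Zhang \cite{DWZ}, and in $\Omega$ by Masmoudi, Zhai and Zhao \cite{MZZ}. For $\nu=\mu$, the exponent $\f{11}{12}$ of \cite{MZZ} was lowered to $\f56$ by Liang, Wu and Zhai \cite{LWZ} in $\R\times(-1,1)$, and by Chen and Li \cite{CL} for monotone shear flows in the periodic channel. The proofs in \cite{MZZ,LWZ,CL} all quote the linear theory of \cite{CLWZ} or one of its extensions.

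The purpose of this paper is to prove the theorem of \cite{MZZ} without quoting that theory. We write $f=\sum_kf_k(t,y)e^{ikx}$ and $\|f\|_{\wt L^p_t\cF L^1L^q_y}=\sum_{k\in\Z}\|f_k\|_{L^p_tL^q_y}$.

\begin{theorem}[Masmoudi, Zhai, Zhao]\label{thm}
Put $\delta=\min\{\nu,\mu\}$. There are positive constants $\nu_0,\e_0,\e_1,C$, independent of $\nu$ and $\mu$, with the following property. If $\delta\le\nu_0$ and
\[
\|u_{in}\|_{H^2}\le\e_0\delta^{\f12},\qquad
\|\theta_{in}\|_{H^1}+\||D_x|^{\f16}\theta_{in}\|_{H^1}\le\e_1\delta^{\f{11}{12}},
\]
then the solution of \eqref{eq:sys} exists for all time, and
\begin{align*}
&\|(1-|y|)^{\f12}\om\|_{\wt L^\infty_t\cF L^1L^2_y}+\|\pa_xu\|_{\wt L^2_t\cF L^1L^2_y}+\||D_x|^{\f12}u\|_{\wt L^\infty_t\cF L^1L^\infty_y}\\
&\hspace{6cm}+\nu^{\f14}\||D_x|^{\f12}\om\|_{\wt L^2_t\cF L^1L^2_y}\le C\e_0\delta^{\f12},\\
&\|\theta\|_{\wt L^\infty_t\cF L^1L^2_y}+\||D_x|^{\f16}\theta\|_{\wt L^\infty_t\cF L^1L^2_y}+\mu^{\f16}\||D_x|^{\f23}\theta\|_{\wt L^2_t\cF L^1L^2_y}\le C\e_1\delta^{\f{11}{12}}.
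\end{align*}
\end{theorem}

\begin{remark}
The proof only uses that $\delta\le1$ and that, for a small absolute constant $\e$,
\begin{equation}\label{eq:small}
\|u_{in}\|_{H^2}+\delta^{-\f13}\|\theta_{in}\|_{H^1_xL^2_y}\le\e\delta^{\f12}.
\end{equation}
Thus it also gives the exponent $\f56$. This comes from placing $|D_x|^{1/3}$ on $\theta$, as in \cite{DWZ,LWZ,CL}.
\end{remark}

\begin{remark}\label{rem:Rom}
If $\nu$ is below an absolute constant, which is the range of the linear estimate quoted in \cite{MZZ}, we use nothing beyond textbook material. The statement also allows $\mu$ to be small while $\nu$ is not. For that case alone we use Romanov's theorem \cite{Rom} in the following qualitative form: if $k,b>0$ and $\re\lambda\ge0$, then the problem
\begin{equation}\label{eq:OS}
(\pa_y^2-k^2)^2\psi=(\lambda+iby)(\pa_y^2-k^2)\psi,\qquad\psi(\pm1)=\psi'(\pm1)=0,
\end{equation}
has only the zero solution.
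\end{remark}

\begin{remark}
Several ingredients are taken from \cite{CLWZ}: the splitting of the vorticity into a Dirichlet part and two Airy correctors, the cut-off at the Stokes scale in Lemma \ref{lem:slip}, the norms $E_k$, and the product estimates for the vorticity. Section \ref{sec:nonlinear} follows the scheme of \cite{MZZ}. The inequality of Lemma \ref{lem:Airy} and its use go back to \cite{Rom}; see also \cite[Section 8]{CLWZ}. The flux identity is a sharp cut-off version of the Fourier multipliers used on $\T\times\R$, for instance in \cite{BVW}. A related singular integral operator is used in \cite{BHIW} for Navier boundary conditions.
\end{remark}

The simplification lies in Section \ref{sec:linear}. The single inequality \eqref{eq:flux} takes the place of the resolvent estimates for the Dirichlet problem and of the Gearhart-Pr\"uss lemma. It serves for both unknowns, for all $k\neq0$, and for initial data and forcing together. The Laplace transform of the slip velocity turns out to be integrable, so the bounds for the boundary layer follow directly from Plancherel's theorem and the inversion formula. In Section \ref{sec:nonlinear} we estimate the products and close the bootstrap.

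\section{Space-time estimates for the linearized system}\label{sec:linear}

In this section $k\ge1$ is an integer and $\nu>0$ is arbitrary. Negative $k$ are covered by complex conjugation. The constants $c,C>0$ and those implied by $\lesssim$ and $\sim$ are absolute. We write $\|\cdot\|$ for the norm of $L^2(-1,1)$, and $L^pL^q$ for $L^p_tL^q_y$. Set
\[
\gamma=\gamma(\nu,k)=\max\{(\nu k^2)^{\f13},\nu k^2\},\qquad
\Lambda=(\gamma/\nu)^{\f12}=\max\{(k/\nu)^{\f13},k\},\qquad
\beta=\max\{1,\nu k^2\}.
\]
Then
\begin{equation}\label{eq:par}
(\nu k^2)^{\f12}\le\gamma\le\beta,\qquad k/\Lambda\le\gamma^{\f12},\qquad k/\Lambda\le\gamma,
\end{equation}
with equality in the last relation when $\nu k^2\le1$. We study the equation
\begin{equation}\label{eq:lin}
\pa_tf+ikyf-\nu(\pa_y^2-k^2)f=F_1+\pa_yF_2,\qquad f|_{t=0}=f_{in},
\end{equation}
with data of finite size
\[
\cD=\|f_{in}\|+\gamma^{-\f12}\|F_1\|_{L^2L^2}+\nu^{-\f12}\|F_2\|_{L^2L^2}.
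\]

The velocity associated with $f\in L^2(-1,1)$ is $Bf=(\psi',-ik\psi)$, where $\psi''-k^2\psi=f$ and $\psi(\pm1)=0$. The Green's function gives $|Bf(y)|\lesssim\int e^{-k|y-y'|}|f(y')|\,dy'$, and hence
\begin{equation}\label{eq:BS}
k^{\f12}\|Bf\|_{L^\infty}\lesssim\|f\|,\qquad \|Bf\|_{L^\infty}+k^{\f12}\|Bf\|\lesssim\|f\|_{L^1}.
\end{equation}
Integration by parts shows that
\begin{equation}\label{eq:dual}
\|Bf\|=\sup\Big\{\Big|\int f\va\,dy\Big|:\ \va\in H^1_0,\ \|\va'\|^2+k^2\|\va\|^2\le1\Big\},
\end{equation}
and that the slip velocity on the walls is
\[
\psi'(\pm1)=\pm\int_{-1}^1fh_\pm\,dy,\qquad h_\pm(y)=\f{\sinh k(1\pm y)}{\sinh 2k}.
\]
The non-slip condition means that both integrals vanish. Note that $h_\pm+k^{-1}|h_\pm'|\lesssim e^{-k(1\mp y)}$.

\subsection{Space-time estimates for the Dirichlet problem}

The first proposition will be applied to the temperature, with $\mu$ in place of $\nu$, and to the interior part of the vorticity.

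\begin{proposition}\label{prop:D}
Let $f\in L^2(\R_+;H^1_0)$ be the solution of \eqref{eq:lin} with $f|_{y=\pm1}=0$, and let $c_\pm(t)=\int fh_\pm\,dy$. Then
\[
\|f\|_{L^\infty L^2}+\nu^{\f12}\|\pa_yf\|_{L^2L^2}+\gamma^{\f12}\|f\|_{L^2L^2}+k\|Bf\|_{L^2L^2}+(k\beta)^{\f12}\|c_\pm\|_{L^2_t}\lesssim\cD.
\]
\end{proposition}

\begin{proof}
Put $X=\nu^{1/2}\|\pa_yf\|_{L^2L^2}+\gamma^{1/2}\|f\|_{L^2L^2}$ and $Y=(\cD^2+\cD X)^{1/2}$. The energy identity gives
\begin{equation}\label{eq:energy}
\|f\|_{L^\infty L^2}+\nu^{\f12}\|\pa_yf\|_{L^2L^2}+\nu^{\f12}k\|f\|_{L^2L^2}\lesssim Y.
\end{equation}
We may therefore treat the diffusion as a force. With $G_1=F_1-\nu k^2f$ and $G_2=F_2+\nu\pa_yf$,
\begin{equation}\label{eq:G}
(\pa_t+iky)f=G_1+\pa_yG_2,\qquad\gamma^{-\f12}\|G_1\|_{L^2L^2}+\nu^{-\f12}\|G_2\|_{L^2L^2}\lesssim Y.
\end{equation}

\smallskip\noindent\textsl{The flux through a frequency.}
Let $\chi$ be a Lipschitz function with $\chi(\pm1)=0$, $|\chi|\lesssim1$ and $|\chi'|\lesssim\Lambda$. Extend all functions by zero. Then $g=\chi f$ satisfies, on the whole line,
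\[
(\pa_t+iky)g=S,\qquad S=\chi G_1-\chi'G_2+\pa_y(\chi G_2).
\]
Its Fourier transform $\wt g(t,\eta)=\int ge^{-i\eta y}dy$ thus obeys $(\pa_t-k\pa_\eta)|\wt g|^2=2\re(\wt S\,\overline{\wt g})$. By Plancherel's theorem,
\[
\iint|\wt S||\wt g|\,d\eta\,dt\lesssim\big(\|G_1\|_{L^2L^2}+\Lambda\|G_2\|_{L^2L^2}\big)\|f\|_{L^2L^2}+\|G_2\|_{L^2L^2}\|\pa_yf\|_{L^2L^2}\lesssim XY.
\]
Integrating over $\R_+\times(\eta,\infty)$, we obtain
\begin{equation}\label{eq:flux}
k\int_0^\infty|\wt g(t,\eta)|^2dt\lesssim\cD^2+XY\qquad\text{for every }\eta\in\R.
\end{equation}
We use this three times. Let $\chi_0=\min\{1,\Lambda(1-|y|)\}$. Poincar\'e's inequality near each wall gives
\begin{equation}\label{eq:Poin}
\Lambda\|(1-\chi_0)\va\|+\|(\chi_0\va)'\|\lesssim\|\va'\|,\qquad\va\in H^1_0.
\end{equation}

\smallskip\noindent\textsl{Enhanced dissipation.}
If $\nu k^2\ge1$, then \eqref{eq:energy} says that $X\lesssim Y$. Otherwise $\gamma\Lambda=k$. Take $\chi=\chi_0$, and use \eqref{eq:flux} for $|\eta|\le\Lambda$ and \eqref{eq:Poin} for the rest of $f$. This gives
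\[
\gamma\|f\|_{L^2L^2}^2\lesssim\gamma\Lambda k^{-1}(\cD^2+XY)+\gamma\Lambda^{-2}\|\pa_yf\|^2_{L^2L^2}\lesssim Y^2+XY,
\]
and again $X\lesssim Y$. By the definition of $Y$, it follows that $X+Y\lesssim\cD$.

\smallskip\noindent\textsl{Inviscid damping.}
Keep $\chi=\chi_0$. By \eqref{eq:dual}, \eqref{eq:Poin}, \eqref{eq:flux} and \eqref{eq:par},
\[
k^2\|Bf\|^2_{L^2L^2}\lesssim\iint\f{k^2|\wt g|^2}{k^2+\eta^2}\,d\eta\,dt+k^2\Lambda^{-2}\|f\|^2_{L^2L^2}\lesssim\cD^2.
\]

\smallskip\noindent\textsl{The slip velocity.}
Take $\chi=\chi_0h_\pm$. Then $|c_\pm(t)-\wt g(t,0)|\lesssim\Lambda^{-1/2}\|f(t)\|$, so \eqref{eq:flux} and \eqref{eq:par} give $k\|c_\pm\|^2_{L^2_t}\lesssim\cD^2$. This is the claim when $\beta=1$. When $\beta>1$ we have $\beta=\gamma$, and it suffices to use $k|c_\pm|^2\lesssim\|f\|^2$.
\end{proof}

Next we show that the slip velocity has more than half a derivative in time. We write $\cL f(s)=\int_0^\infty e^{-st}f(t)\,dt$, where $s=\sigma+i\tau$ and $\sigma>0$.

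\begin{lemma}\label{lem:slip}
In Proposition \ref{prop:D}, suppose that $\int f_{in}h_\pm\,dy=0$. Then, uniformly in $\sigma>0$,
\[
k\beta\int_\R r_\pm^{\f54}\,|\cL c_\pm(s)|^2\,d\tau\lesssim\cD^2,\qquad\text{where }r_\pm=1+\beta^{-1}|s\pm ik|.
\]
\end{lemma}

\begin{proof}
By symmetry we consider only $c_+$. Let $z=s+ik$. The region $|z|\le\beta$ is covered by Proposition \ref{prop:D} and Plancherel's theorem. Together with \eqref{eq:G}, they also show that $\int d(s)^2d\tau\lesssim\cD^2$, where
\[
d(s)=\nu^{\f12}\|\pa_y\cL f\|+k\|B\cL f\|+\gamma^{-\f12}\|\cL G_1\|+\nu^{-\f12}\|\cL G_2\|.
\]

For $|z|\ge\beta$, put $q=(|z|/\nu)^{1/2}\ge k$ and $\va=\min\{1,q(1-y)\}h_+\in H^1_0$. The function $h_+-\va$ is supported in $[1-q^{-1},1]$. Since $\cL f$ vanishes at $y=1$ and $\int f_{in}h_+=0$,
\[
\Big|\int(h_+-\va)\cL f\,dy\Big|\le q^{-\f32}\nu^{-\f12}d,\qquad\Big|\int\va f_{in}\,dy\Big|\le q^{-\f12}\cD.
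\]
Let $\va_1=k(1-y)\va$. Testing the Laplace transform of \eqref{eq:G} with $\va$, we find
\[
z\int\va\,\cL f\,dy=\int\big(\va f_{in}+i\va_1\cL f+\va\,\cL G_1-\va'\cL G_2\big)dy.
\]
Here $\|\va\|\lesssim k^{-1/2}$, $\|\va'\|\lesssim q^{1/2}$ and $\|\va_1'\|+k\|\va_1\|\lesssim k^{1/2}$. Using \eqref{eq:dual} for the term with $\va_1$, we get
\[
|\cL c_+|\lesssim q^{-\f32}\nu^{-\f12}d+|z|^{-1}\Big(q^{-\f12}\cD+k^{-\f12}(1+\gamma^{\f12})d+(\nu q)^{\f12}d\Big).
\]
Insert the value of $q$ and recall that $1,\gamma,\nu k^2\le\beta$ and $|z|\sim\beta r_+$. The result is
\[
(k\beta)^{\f12}|\cL c_+|\lesssim r_+^{-\f34}d+\beta^{-\f12}r_+^{-\f54}\cD.
\]
The lemma follows, because $\int_\R r_+^{-5/4}d\tau\le8\beta$.
\end{proof}

\subsection{Estimates for the boundary layer}

We need the following classical facts \cite[Chapter 9]{DLMF}. The Airy function $\Ai(z)=\f1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}e^{t^3/3-zt}dt$ solves $\Ai''=z\Ai$ and has only negative real zeros. Moreover, $\int_0^\infty\Ai=\f13$ and
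\[
\alpha:=-\f{\Ai'(0)}{\Ai(0)}=0.7290\ldots,\qquad\alpha_1:=\f1{3\Ai(0)}=0.9388\ldots.
\]
With $z=e^{5\pi i/6}\xi$, define
\[
a(\xi)=\f{\Ai(z)}{\Ai(0)},\qquad A(\xi)=\f{e^{i\pi/6}}{\Ai(0)}\int_z^{+\infty}\Ai,\qquad\text{so that}\quad A'=a,\quad a''=i\xi a.
\]

\begin{lemma}\label{lem:Airy}
For $\im\xi\le0$ we have $A(\xi)\ne0$ and
\[
\re\f{a(\xi)}{A(\xi)}\sim\Big|\f{a(\xi)}{A(\xi)}\Big|\sim(1+|\xi|)^{\f12}.
\]
\end{lemma}

\begin{proof}
\textsl{Reduction to the real line.}
Moving the contour to the line $t=\sqrt z+i\tau$ gives
\[
\Big(\Ai(z),\ \int_z^{+\infty}\Ai\Big)=\f{e^{-\f23z^{3/2}}}{2\pi}\int_\R\Big(1,\ \f1{\sqrt z+i\tau}\Big)e^{-\sqrt z\,\tau^2-i\tau^3/3}\,d\tau,
\]
first for $z>0$, and then for $|\arg z|<\pi$ by analyticity. For $\im\xi\le0$ we have $-\f\pi6\le\arg z\le\f{5\pi}6$. Rescaling $\tau$ by $|z|^{-1/4}$, we see that $a/A=(i\xi)^{1/2}(1+o(1))$ as $|\xi|\to\infty$ in this half-plane, where $|\arg(i\xi)^{1/2}|\le\f\pi4$. We also see that $A$ and $a$, and hence their derivatives, decay exponentially as $\xi\to-\infty$.

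It is therefore enough to show that $\re(A/a)>0$ for $\im\xi\le0$. The function $A/a$ is holomorphic there and tends to zero at infinity, so by the minimum principle we may take $\xi$ real. Define real functions $R,J,Q,K$ by
\[
R=|a|^2,\qquad J=\im(\bar aa'),\qquad Q+iK=\bar Aa.
\]
We have to prove that $Q>0$. Differentiation gives
\begin{equation}\label{eq:ode}
J'=\xi R,\qquad R''=2|a'|^2,\qquad R'''=4\xi J,\qquad K''=J+\xi Q,\qquad Q''=\tfrac32R'-\xi K.
\end{equation}
On each half-line we go twice through the last two equations. A lower bound for $Q$ yields an upper bound, and that yields a better lower bound.

\smallskip\noindent\textsl{The half-line $\xi\le0$.}
Let $I$ denote integration from $-\infty$. We know that $Q>0$ near $-\infty$. Suppose that its first zero is $\xi_*\le0$, and let $\xi\le\xi_*$. Then $J=I(\xi R)<0$, so $K<0$ and $Q\le\f32IR$. Since $|\xi|IR\le|J|$, we get $|K''|\le\f52|J|$, and thus
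\[
\xi K\le\tfrac52I^2(\xi J)=\tfrac58R'.
\]
Hence $Q\ge\f78IR>0$ at $\xi_*$, a contradiction.

\smallskip\noindent\textsl{The half-line $\xi\ge0$.}
Now let $I$ denote integration from $0$. Since $a(0)=1$, $a'(0)=\alpha e^{-i\pi/6}$ and $A(0)=\alpha_1e^{i\pi/6}$, the values at $\xi=0$ are
\begin{gather*}
R=1,\qquad R'=\sqrt3\,\alpha,\qquad R''=2\alpha^2,\qquad J=-\tfrac\alpha2,\\
Q+iK=\alpha_1e^{-i\pi/6},\qquad Q'+iK'=1+\alpha\alpha_1e^{-i\pi/3}.
\end{gather*}
By convexity $R\ge1$. Therefore
\begin{equation}\label{eq:JR}
J\ge\tfrac12(\xi^2-\alpha),\qquad R''\ge2\alpha^2-\alpha\xi^2+\tfrac12\xi^4\ge\tfrac32\alpha^2.
\end{equation}

We claim that $Q>3\xi$. Suppose that this first fails at $\xi_*>0$, and let $0\le\xi\le\xi_*$. Then $K''\ge-\f25+\f72\xi^2$, so $K\ge-\f12-\f35\xi-\f15\xi^2+\f7{24}\xi^4$. As $Q(0)<1$ and $Q'(0)<\f32$, we obtain
\[
Q\le\tfrac32IR+1+p(\xi),\qquad p(\xi)=\f{\xi^3}{12}+\f{\xi^4}{20}+\f{\xi^5}{100}-\f{\xi^7}{144}.
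\]
The polynomial $p$ has one positive critical point, and $p'(2.1)<0$. At that point $p=p-\f17\xi p'=\f17(\f13\xi^3+\f3{20}\xi^4+\f1{50}\xi^5)<1$. Hence $Q\le\f32IR+2$.

We insert this bound into the equation for $K$, and use $J=-\f\alpha2+I(\xi R)$ both there and in $R'=R'(0)+R''(0)\xi+4I^2(\xi J)$. The equation for $Q$ then gives
\begin{equation}\label{eq:Q2}
Q''\ge\tfrac{3\sqrt3}2\alpha+\big(3\alpha^2+\tfrac12\alpha_1\big)\xi+\tfrac{\sqrt3}2\alpha\alpha_1\xi^2-\tfrac14\alpha\xi^3-\tfrac13\xi^4+\cT,
\end{equation}
where
\[
\cT=6I^2\big(\xi I(\xi R)\big)-\xi I^3(\xi R)-\tfrac32\xi I^2(\xi IR)=\int_0^\xi(\xi-t)^2\big(2t^2-\tfrac14\xi^2\big)R(t)\,dt.
\]
Two integrations by parts and \eqref{eq:JR} yield
\begin{align*}
\cT&=-\f{\xi^5}{60}+\f{\sqrt3\,\alpha\xi^6}{80}+\f1{240}\int_0^\xi(\xi-t)^4(\xi+4t)(3\xi+4t)R''(t)\,dt\\
&\ge-\f{\xi^5}{60}+\f{\sqrt3\,\alpha\xi^6}{80}+\f{9\alpha^2\xi^7}{1120}.
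\end{align*}
Integrating \eqref{eq:Q2} twice, we arrive at
\begin{align*}
Q\ge{}&\f{\sqrt3\,\alpha_1}2+\Big(1+\f{\alpha\alpha_1}2\Big)\xi+\f{3\sqrt3\,\alpha}4\xi^2+\f{6\alpha^2+\alpha_1}{12}\xi^3+\f{\sqrt3\,\alpha\alpha_1}{24}\xi^4\\
&-\f{\alpha\xi^5}{80}-\f{\xi^6}{90}-\f{\xi^7}{2520}+\f{\sqrt3\,\alpha\xi^8}{4480}+\f{\alpha^2\xi^9}{8960}.
\end{align*}
The first three terms are at least $0.8+1.3\xi+0.94\xi^2$, which exceeds $3\xi$. In the others put $\zeta=\xi/4$ and round each coefficient down. Their sum is at least $\xi^3/100$ times
\[
30+18\zeta-15\zeta^2-72\zeta^3-11\zeta^4+28\zeta^5+22\zeta^6=(1-\zeta)^2(30+78\zeta+111\zeta^2+72\zeta^3+22\zeta^4)\ge0.
\]
Thus $Q(\xi_*)>3\xi_*$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layer}
For $\re s>0$ let $\kappa_\pm=\nu^{-1/2}(\gamma+|s\pm ik|)^{1/2}$. The equation
\begin{equation}\label{eq:hom}
(s+iky)V=\nu(\pa_y^2-k^2)V
\end{equation}
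has solutions $V_\pm(s,y)$, holomorphic in $s$, such that $\int V_\pm h_\pm\,dy=1$, $\int V_\pm h_\mp\,dy=0$ and
\[
\|V_\pm\|_{L^1}+\|(1-|y|)^{\f12}V_\pm\|+\kappa_\pm^{-\f12}\|V_\pm\|\lesssim1.
\]
\end{lemma}

\begin{proof}
Put $L=(k/\nu)^{1/3}$ and $\xi(y)=L\big(y-i(s+\nu k^2)/k\big)$, so that $\im\xi<0$. Note that $\kappa_\pm\ge\Lambda=\max\{L,k\}$. Define
\[
U(s,y)=\f{A(\xi(y))}{A(\xi(1))},\qquad W_+=\pa_yU,\qquad W_-(s,y)=\overline{W_+(\bar s,-y)}.
\]
Both $W_\pm$ solve \eqref{eq:hom} on $\R$ and are holomorphic in $s$. By Lemma \ref{lem:Airy},
\[
\pa_y\log|U|\sim|W_+/U|\sim\kappa(y):=L(1+|\xi(y)|)^{\f12},\qquad\kappa(1)\sim\kappa_+.
\]
The inequality $|\xi(y')|<\f12|\xi(1)|$ forces $\f12|\xi(1)|<L|1-y'|<\f32|\xi(1)|$. It thus holds on at most two thirds of any interval $[y,1]$, and so $\int_y^1\kappa\gtrsim\kappa_+(1-y)$. Also $\kappa(y)^2\lesssim\kappa_+^2+\kappa_+^3(1-y)$. Consequently
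\begin{equation}\label{eq:decay}
|U|\le e^{-c\kappa_+(1-y)}\quad(y\le1),\qquad|W_\pm|\lesssim\kappa_\pm e^{-c\kappa_\pm(1\mp y)}\quad(\pm y\le1).
\end{equation}

Consider the matrix $M_{ij}=\int_{-1}^1W_ih_j\,dy$, where $i,j\in\{+,-\}$. By convexity $0\le h_\mp\le\f12(1\mp y)$, so \eqref{eq:decay} gives $|M_{\pm\pm}|\lesssim1$ and $|M_{\pm\mp}|\lesssim\kappa_\pm^{-1}$. Since $h_+$ increases from $0$ to $1$ and $\kappa_+\ge k$,
\[
|M_{++}|=\Big|1-\int_{-1}^1Uh_+'\,dy\Big|\ge\int_{-1}^1(1-|U|)h_+'\,dy\ge(1-e^{-c})\,h_+(1-k^{-1})\gtrsim1.
\]
The same holds for $M_{--}$. Hence $|\det M|\gtrsim1$ as soon as $\kappa_+\kappa_-$ exceeds an absolute constant. As $\kappa_\pm\ge\nu^{-1/3}$, this is always so for small $\nu$.

If $\kappa_+\kappa_-$ is bounded, then so are $k$, $k/\nu$ and $s/\nu$, and we argue by compactness. Suppose that $\det M\to0$ along a sequence. After passing to a subsequence, $k$ is fixed, $k/\nu\to b\ge0$, $s/\nu\to\lambda$ with $\re\lambda\ge0$, and $W_\pm$ converge locally uniformly on $\R$ to solutions of $W''=(k^2+\lambda+iby)W$. The limits are nonzero because $|M_{\pm\pm}|\gtrsim1$, and they decay at $\mp\infty$ by \eqref{eq:decay}. They are independent, since $|W|^2$ is convex for every solution. Thus some solution $W\ne0$ has $\int Wh_\pm\,dy=0$, and its stream function $\psi$ solves \eqref{eq:OS}. If $b>0$, this contradicts Romanov's theorem. If $b=0$, testing \eqref{eq:OS} with $\bar\psi$ gives $\|W\|^2+\lambda\|BW\|^2=0$, which is impossible.

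So $|\det M|\gtrsim1$ in all cases, and we set
\[
V_\pm=\f{M_{\mp\mp}W_\pm-M_{\pm\mp}W_\mp}{\det M}.
\]
The first two bounds follow from \eqref{eq:decay}. For the third, $\|V_\pm\|^2\lesssim\kappa_\pm+\kappa_\pm^{-2}\kappa_\mp$, and $\kappa_\mp^2\le\kappa_\pm^2+2L^3\le3\kappa_\pm^3$.
\end{proof}

\subsection{Space-time estimates for the non-slip problem}

The next proposition contains \cite[Proposition 6.1]{CLWZ}, the estimate used without proof in \cite{MZZ}.

\begin{proposition}\label{prop:w}
Let $\psi\in C([0,T];H^2_0(-1,1))$, and suppose that $w=(\pa_y^2-k^2)\psi$ solves \eqref{eq:lin} on $(0,T)$. Then, with all time norms taken over $(0,T)$,
\[
\|(1-|y|)^{\f12}w\|_{L^\infty L^2}+k\|Bw\|_{L^2L^2}+k^{\f12}\|Bw\|_{L^\infty L^\infty}+(\nu k^2)^{\f14}\|w\|_{L^2L^2}\lesssim\cD.
\]
\end{proposition}

\begin{proof}
Extend $F_1,F_2$ by zero to $t>T$, and let $f$ be the solution of the Dirichlet problem with the same data. By Proposition \ref{prop:D}, \eqref{eq:BS} and \eqref{eq:par}, the function $f$ satisfies the stated bound. Lemma \ref{lem:slip} applies because $\psi(0)\in H^2_0$. We remove the slip velocity of $f$ by adding the function $w_b$ with
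\[
\cL w_b=-V_+\,\cL c_+-V_-\,\cL c_-.
\]
The right side is holomorphic for $\re s>0$. Since $\nu^{1/2}\kappa_\pm\le(\beta r_\pm)^{1/2}$, Lemmas \ref{lem:slip} and \ref{lem:layer} and \eqref{eq:BS} give, for every $\sigma>0$,
\[
\int_\R\Big((\nu k^2)^{\f12}\|\cL w_b\|^2+k^2\|B\cL w_b\|^2\Big)d\tau\lesssim\sum_\pm k\int_\R(\beta r_\pm)^{\f12}|\cL c_\pm|^2d\tau\lesssim\cD^2.
\]
By the Paley-Wiener theorem, $w_b$ exists, vanishes for $t<0$, and satisfies the two $L^2L^2$ bounds. The inversion formula, the same two lemmas and the Cauchy-Schwarz inequality give
\[
e^{-\sigma t}\Big(\|w_b(t)\|_{L^1}+\|(1-|y|)^{\f12}w_b(t)\|\Big)\lesssim\sum_\pm\int_\R|\cL c_\pm|\,d\tau\lesssim k^{-\f12}\cD.
\]
Letting $\sigma\to0$ and using \eqref{eq:BS}, we obtain the other two bounds for $w_b$.

It remains to check that $\phi=w-f-w_b$ vanishes. Extended by zero to $t<0$, it solves the equation in \eqref{eq:lin} without force on $(-\infty,T)$. Since $\int\phi h_\pm\,dy=0$, its stream function lies in $L^2_tH^2_0$. We mollify in time and test with the stream function. This gives $\f d{dt}\|B\phi\|^2\le\|B\phi\|^2$ for the mollified function, which is zero for large negative $t$. Hence $\phi=0$.
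\end{proof}

\section{Nonlinear stability}\label{sec:nonlinear}

We now prove Theorem \ref{thm}. Assume that $\delta\le1$ and that \eqref{eq:small} holds. By the classical two-dimensional theory (see for instance \cite[Chapter III]{Temam}), the system \eqref{eq:sys} has a unique global solution, and on every bounded time interval
\[
u\in L^2_tH^2\cap H^1_tL^2,\qquad\theta\in L^2_tH^1_0\cap H^1_tH^{-1}.
\]
The same is true of $(\pa_xu,\pa_x\theta)$, which solves the linearized system with the same boundary conditions and with data in $H^1_0\times L^2$.

Fix $T<\infty$ and take all time norms over $(0,T)$. Write $\langle k\rangle=\max\{1,|k|\}$ and $\gamma_k=\gamma(\mu,k)$, so that $\gamma_0=0$. Let $E_0=\|\om_0\|_{L^\infty L^2}$ and
\begin{align*}
E_k&=\|(1-|y|)^{\f12}\om_k\|_{L^\infty L^2}+|k|\|u_k\|_{L^2L^2}+|k|^{\f12}\|u_k\|_{L^\infty L^\infty}+(\nu k^2)^{\f14}\|\om_k\|_{L^2L^2},&&k\ne0,\\
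H_k&=\langle k\rangle^{\f13}\big(\|\theta_k\|_{L^\infty L^2}+\gamma_k^{\f12}\|\theta_k\|_{L^2L^2}\big),&&k\in\Z.
\end{align*}
The above regularity, used mode by mode, shows that the sequences $|k|\|(\om_k,\theta_k)\|_{L^\infty L^2}$ and $k^2\|(\om_k,\theta_k)\|_{L^2L^2}$ are square summable. Hence $E=\sum_kE_k$ and $H=\sum_kH_k$ are finite, and they are continuous in $T$ by dominated convergence.

\begin{proposition}\label{prop:EH}
For every $k\in\Z$,
\begin{align}
E_k&\lesssim\|\om_{in,k}\|+\delta^{-\f13}H_k+\delta^{-\f12}\sum_{l+m=k}E_lE_m,\label{eq:E}\\
H_k&\lesssim\langle k\rangle^{\f13}\|\theta_{in,k}\|+\delta^{-\f12}\sum_{l+m=k}E_lH_m.\label{eq:H}
\end{align}
\end{proposition}

\begin{proof}
Throughout, $l+m=k$, so that $\langle k\rangle\le2\langle l\rangle\langle m\rangle$. From $\pa_yu^1_0=\om_0$ and \eqref{eq:BS} we have
\begin{equation}\label{eq:u1}
\|u^1_l\|_{L^\infty L^\infty}\lesssim\langle l\rangle^{-\f12}E_l\quad(l\in\Z),\qquad\|u^1_l\|_{L^2L^\infty}\lesssim\nu^{-\f14}|l|^{-1}E_l\quad(l\ne0).
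\end{equation}
Since $\pa_yu^2_l=-ilu^1_l$ and $u^2_l(\pm1)=0$, we also have $u^2_0=0$ and
\begin{equation}\label{eq:u2}
\|(1-|y|)^{-\f12}u^2_l\|_{L^2L^\infty}+\langle l\rangle^{\f12}\|u^2_l\|_{L^2L^\infty}\lesssim|l|\|u_l\|_{L^2L^2}\le E_l.
\end{equation}

\smallskip\noindent\textsl{Proof of \eqref{eq:E}.}
By \eqref{eq:vort}, $\om_k$ solves \eqref{eq:lin} with $F_1=ik\theta_k-ik\sum u^1_l\om_m$ and $F_2=-\sum u^2_l\om_m$. We have
\[
\|u^2_l\om_m\|_{L^2L^2}\lesssim E_lE_m,\qquad|k|^{\f12}\|u^1_l\om_m\|_{L^2L^2}\lesssim\nu^{-\f14}E_lE_m.
\]
The first estimate follows from \eqref{eq:u2}. The second follows from the first bound in \eqref{eq:u1} if $m\ne0$, and from the second bound if $m=0$. For $k\ne0$,
\[
|k|\gamma(\nu,k)^{-\f12}\le\min\big\{\nu^{-\f14}|k|^{\f12},\ \nu^{-\f16}|k|^{\f23}\big\},\qquad|k|^{\f23}\|\theta_k\|_{L^2L^2}\le\mu^{-\f16}H_k.
\]
Thus $\cD\lesssim\|\om_{in,k}\|+(\nu\mu)^{-1/6}H_k+\nu^{-1/2}\sum E_lE_m$, and Proposition \ref{prop:w} gives \eqref{eq:E}. For $k=0$, the average of \eqref{eq:sys} in $x$ is $(\pa_t-\nu\pa_y^2)u^1_0=F_2$. Testing with $-\pa_y^2u^1_0$ gives $E_0\le\|\om_{in,0}\|+\nu^{-1/2}\|F_2\|_{L^2L^2}$, and \eqref{eq:E} follows again.

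\smallskip\noindent\textsl{Proof of \eqref{eq:H}.}
The mode $\theta_k$ solves the Dirichlet problem for \eqref{eq:lin} with $\mu$ in place of $\nu$, $F_1=-ik\sum u^1_l\theta_m$ and $F_2=-\sum u^2_l\theta_m$. By \eqref{eq:u2},
\[
\langle k\rangle^{\f13}\mu^{-\f12}\|u^2_l\theta_m\|_{L^2L^2}\lesssim\mu^{-\f12}E_lH_m.
\]
If $k=0$, then $F_1=0$ and the energy identity gives \eqref{eq:H}. If $k\ne0$, the two bounds in \eqref{eq:u1} give, respectively,
\[
|k|^{\f43}\gamma_k^{-\f12}\|u^1_l\theta_m\|_{L^2L^2}\lesssim
\begin{cases}
|k|\gamma_k^{-1}E_lH_m\le\mu^{-\f12}E_lH_m,&|m|\ge|k|/2,\\[2pt]
\nu^{-\f14}|k|^{\f13}\gamma_k^{-\f12}E_lH_m\le\nu^{-\f14}\mu^{-\f16}E_lH_m,&|l|\ge|k|/2.
\end{cases}
\]
Both factors are at most $\delta^{-1/2}$, so Proposition \ref{prop:D} gives \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By the Cauchy-Schwarz inequality,
\[
E_{in}:=\sum_k\|\om_{in,k}\|\lesssim\|u_{in}\|_{H^2},\qquad H_{in}:=\sum_k\langle k\rangle^{\f13}\|\theta_{in,k}\|\lesssim\|\theta_{in}\|_{H^1_xL^2_y}.
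\]
Summing Proposition \ref{prop:EH} over $k$, we find an absolute constant $C_1$ such that
\[
E\le C_1\big(E_{in}+\delta^{-\f13}H+\delta^{-\f12}E^2\big),\qquad H\le C_1\big(H_{in}+\delta^{-\f12}EH\big).
\]
As long as $E\le\delta^{1/2}/(2C_1)$, these inequalities imply
\begin{equation}\label{eq:final}
H\le2C_1H_{in},\qquad E\le2C_1E_{in}+4C_1^2\delta^{-\f13}H_{in}.
\end{equation}
If $\e$ in \eqref{eq:small} is small enough, then \eqref{eq:final} gives $E\le\delta^{1/2}/(4C_1)$. The latter bound also holds at $T=0$, where $E\lesssim E_{in}$ by \eqref{eq:BS}. By continuity, \eqref{eq:final} holds for all $T$, and by monotone convergence for $T=\infty$.

Finally, take $\nu_0=1$ and $0<\e_1\le\e_0\le\e/2$. The hypotheses of the theorem imply \eqref{eq:small}, and \eqref{eq:final} becomes $E\le C\e_0\delta^{1/2}$ and $H\le C\e_1\delta^{11/12}$. The left sides of the two estimates in the theorem are bounded by $E$ and $3H$, respectively.
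\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. Bedrossian and S. He, \emph{Inviscid damping and enhanced dissipation of the boundary layer for 2D Navier-Stokes linearized around Couette flow in a channel}, arXiv:1909.07230.

\bibitem{BHIW} J. Bedrossian, S. He, S. Iyer and F. Wang, \emph{Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D}, arXiv:2311.00141.

\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018), 2051--2075.

\bibitem{CLWZ} Qi Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183; arXiv:1808.08736.

\bibitem{CL} Qionglei Chen and Z. Li, \emph{Quantitative stability of the 2D monotone shear flow for Boussinesq equation in a finite channel}, arXiv:2603.16268.

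\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, \emph{Stability of Couette flow for 2D Boussinesq system with vertical dissipation}, J. Funct. Anal. 281 (2021), 109255.

\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold of the 2-D monotone shear flow with no-slip boundary condition}, arXiv:2603.01797.

\bibitem{LWZ} T. Liang, J. Wu and X. Zhai, \emph{Stability threshold of the 2D Boussinesq system near Couette flow in an infinite channel}, arXiv:2512.01159.

\bibitem{MZZ} N. Masmoudi, C. Zhai and W. Zhao, \emph{Asymptotic stability for two-dimensional Boussinesq systems around the Couette flow in a finite channel}, J. Funct. Anal. 284 (2023), 109736.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Rom} V. A. Romanov, \emph{Stability of plane-parallel Couette flow}, Funct. Anal. Appl. 7 (1973), 137--146.

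\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Wasow} W. Wasow, \emph{On small disturbances of plane Couette flow}, J. Res. Nat. Bur. Standards 51 (1953), 195--202.

\end{thebibliography}
\end{document}
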